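\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[Cartan's realization problem in infinite type]{Cartan's realization problem in infinite type: globalization and an $h$-principle}
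\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the globalization problem for analytic Cartan realization problems whose solutions depend on arbitrary functions. The hypotheses cover all elliptic problems, as well as Einstein metrics of any signature. There is a singular foliation of a finite dimensional manifold such that a sequence of jets of solutions lies on one connected solution if and only if it lies over one leaf. Under a related hypothesis we prove an $h$-principle on open manifolds with the homotopy type of a graph, in particular on all open surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many classification problems in differential geometry can be written as structure equations for a coframe and finitely many invariant functions. When the equations prescribe all the derivatives of the invariants, the problem is of \emph{finite type} and is governed by a Lie algebroid \cite{Bryant}. Fernandes and Struchiner \cite{FS1,FS2} obtained its global solutions by integrating this algebroid.

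Most problems are not of this kind. For Einstein metrics or metrics with special holonomy, some derivatives remain free at every order, and the local solutions depend on arbitrary functions. These problems, of \emph{infinite type}, are the subject of this paper. Throughout, $V=\Rr^n$ with $n\geq2$, and analytic means real analytic.

\begin{problem}[Cartan's Realization Problem]
The \textbf{Cartan data} consist of:
\begin{itemize}
\item an analytic manifold $X$,
\item an analytic map $C:X\to\Hom(\wedge^2V,V)$,
\item an analytic affine subbundle $P\subset\Hom(V,TX)$.
\end{itemize}
Find the \textbf{realizations}, that is, the $n$-manifolds $M$ with a coframe $\theta:TM\to V$ and a map $h:M\to X$ such that
\begin{equation}\label{eq:structure}
\d\theta(\,\cdot\,,\,\cdot\,)=C(h)(\theta\,\cdot\,,\theta\,\cdot\,),\qquad \d h\circ\theta^{-1}\in P.
\end{equation}
\end{problem}

The vector bundle $\tau$ underlying $P$ is the \textbf{tableau}, and finite type is the case $\tau=0$. We always assume that the data are involutive (Definition \ref{def:inv}). The local theory is due to Cartan; see Bryant \cite{BryantNotes}. Fernandes and Smilde \cite{FSm} have recast it in terms of relative algebroids, and they name the global solutions as the goal of their program. The difficulty is that the classifying algebroid now lives on an infinite tower of prolongations
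\[ X=X_0\longleftarrow X_1\longleftarrow X_2\longleftarrow\cdots, \]
and no groupoid is available whose source fibers could serve as solutions.

The first global question studied in \cite{FS1} is whether two given germs belong to one connected solution. An analytic germ determines all of its continuations, so in infinite type one should prescribe finite jets. We say that two realizations \textbf{agree to order $k$} at two points if, after a local diffeomorphism matching the points, the pairs $(\theta,h)$ have the same $k$-jet. In finite type, agreement to order $0$ already means that the germs are equivalent.

\begin{problem}[Globalization Problem]
Given germs of realizations, is there one connected realization which agrees with each of them to a prescribed order?
\end{problem}

\begin{example}\label{ex:intro}
Let $n=2$ and $C=0$.

(i) Take $X=\Cc^2$ and the equations $\d z=\theta$, $\d u=p\,\theta$, where $\theta=\theta^1+i\theta^2$ and $p\in\Cc$ is free. The connected realizations are multivalued holomorphic functions $u(z)$, and Problem 1.2 is a classical interpolation problem with a positive answer.

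(ii) Take $X=\Rr^3$ and the equations $\d x=\theta^1$, $\d y=\theta^2$, $\d u=p\,\theta^1$, where $p\in\Rr$ is free. Locally $u$ is a function of $x$. Analytic continuation along the real line is single valued, so $u=f(x)$ on every connected analytic realization. Hence no such realization contains both $(0,0,0)$ and $(0,1,1)$.
\end{example}

The obstruction in (ii) comes from an arbitrary function of one real variable. Its algebraic counterpart is an \emph{isolated real characteristic} (Definition \ref{def:isolated}). We will work under one of the following hypotheses:
\begin{description}
\item[(E)] The problem is elliptic: no $\tau_x$ contains an element of rank one.
\item[(A)] No $\tau_x$ has an isolated real characteristic, and either $n=2$ or $\tau$ has constant type.
\end{description}
Constant type means that each $\tau_x$ is obtained from a fixed tableau by composing with an injective linear map. This is the usual situation for $G$-structures with connection, and then (A) holds if the identity component of $G$ preserves no hyperplane (Remark \ref{rem:G}).

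The vector fields $x\mapsto F_x(\xi)$, where $F$ is an analytic section of $P$ and $\xi\in V$, generate a singular foliation of $X$. We call its leaves the \textbf{leaves of the problem}. They are computed from Lie brackets on the finite dimensional manifold $X$, and a connected realization is mapped into a single leaf. Our first result says that no further obstruction appears at any level of the tower.

\begin{theorem}\label{thm:main1}
Assume {\rm(E)} or {\rm(A)}. Let $(M_j,\theta_j,h_j)$, $j\in\Zz$, be realizations with marked points $p_j$, and let $k_j\geq0$ be integers. The following are equivalent:
\begin{enumerate}
\item[(i)] all the points $h_j(p_j)$ lie in one leaf;
\item[(ii)] there is a connected analytic realization which, for each $j$, agrees at some point with $(M_j,p_j)$ to order $k_j$.
\end{enumerate}
The realization in {\rm(ii)} can be taken diffeomorphic to $\Rr^n$.
\end{theorem}

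Example \ref{ex:intro}(ii) has a single leaf, so the hypothesis on characteristics cannot be dropped. For $\tau=0$ one recovers, for analytic data, the globalization theorem of \cite{FS1}. In infinite type the theorem produces solutions that come arbitrarily close to every germ over a leaf. Write $h_k:M\to X_k$ for the map recording the invariants of order at most $k$.

\begin{corol}\label{cor:universal}
Assume {\rm(E)} or {\rm(A)}. Every leaf $L$ has an analytic realization on $\Rr^n$ such that $h_k(\Rr^n)$ is dense in $X_k|_L$ for all $k$. Consequently, a continuous function on $X_k$ is constant on every connected realization if and only if it is constant on each $X_k|_L$.
\end{corol}

Thus the infinitely many local moduli contribute no continuous conserved quantities. For instance, there is a Ricci-flat metric on $\Rr^m$ whose curvature jets are dense among those of all Ricci-flat metrics (Section \ref{sec:example}).

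The second global question concerns the topology of solutions.

\begin{problem}[Global Existence Problem]
Given a coframe $\theta_0$ on a manifold $M$ and a map $h_0$ from $M$ to a leaf, can $(\theta_0,h_0)$ be deformed to a realization?
\end{problem}

\begin{theorem}\label{thm:main2}
Assume {\rm(A)} and let $L$ be a leaf.
\begin{enumerate}
\item[(i)] There is a connected analytic realization $(N,\theta,h)$ over $L$ for which $h_*:\pi_1(N)\to\pi_1(L)$ is onto. Its image can be required to contain any given countable subset of $L$.
\item[(ii)] Let $M$ be a connected open $n$-manifold with the homotopy type of a graph. Every pair consisting of a coframe on $M$ and a map $M\to L$ is homotopic, through such pairs, to a realization.
\end{enumerate}
\end{theorem}

For $n=2$ this is an $h$-principle on every open surface, valid for every involutive analytic problem without isolated real characteristics. In general one cannot replace graphs by $2$-complexes (Example \ref{ex:sphere}).

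Let us indicate the relation with earlier work. Gromov's $h$-principle on open manifolds \cite{Gromov} requires microflexibility, which fails for equations with unique continuation. Global existence theorems are known for particular equations of holomorphic type, notably those of Gunning and Narasimhan \cite{GN} and of Alarc\'on and Forstneri\v c \cite{AF}. We borrow from \cite{AF} the device of cancelling periods with finitely many variations along arcs. The prototypes of Theorem \ref{thm:main1} and Corollary \ref{cor:universal} are the theorems of Carleman \cite{Carleman} and Birkhoff \cite{Birkhoff} on entire functions; see \cite{DK} for Carleman approximation by solutions of linear systems of Cauchy--Riemann type. Smilde \cite{Smilde} observed in an example that chains of realizations sweep out infinite dimensional subsets of the tower. We know of no earlier globalization theorem or $h$-principle for general problems of infinite type.

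The proofs have two parts.
\begin{itemize}
\item We first solve the equations in low dimension. Along a curve they form a control system, to which Chow's theorem applies. Along a suitable surface they form an underdetermined elliptic system coupled to a total differential equation. We solve this system near a graph by using that a thin neighborhood has small area, an idea which goes back to Hartogs and Rosenthal \cite{HR}.
\item We then thicken the curve or surface to a realization by the Cartan--K\"ahler theorem.
\end{itemize}

The realizations obtained in this way are in general incomplete. The classification of complete solutions in infinite type is not addressed here.

\section{Realization problems of infinite type}\label{sec:data}

In this section we collect the linear algebra that we need and introduce the leaves. We use freely the theorems of H.~Cartan \cite{HCartan} and Grauert \cite{Grauert}: an analytic manifold embeds properly in a Euclidean space; an analytic vector bundle is a direct summand of a trivial one; continuous maps and sections can be approximated by analytic ones in the fine topology; and finite jets of analytic sections can be prescribed on a closed discrete set.

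\subsection{Involutive data}

Let $\tau\subset\Hom(V,T)$ be a linear subspace and let $\Fr(V)$ be the manifold of bases, or \emph{frames}, $e=(e_1,\dots,e_n)$ of $V$. We write $\tau_j$ for the subspace of elements of $\tau$ vanishing on $e_1,\dots,e_j$. We put $\tau(\xi)=\{\phi(\xi):\phi\in\tau\}$, and $\tau(V)$ is the span of all the $\tau(\xi)$. The prolongation $\tau^{(1)}\subset\Hom(V,\tau)$ consists of the elements that are symmetric as bilinear maps.

A frame is \textbf{regular} if it minimizes $\dim\tau_j$ for every $j$. The \textbf{characters} are the numbers $s_j=\dim\tau_{j-1}-\dim\tau_j$ for a regular frame, and $\tau$ is \textbf{involutive} if $\dim\tau^{(1)}=\sum js_j$. In that case $\tau^{(1)}$ is involutive, every regular frame for $\tau$ is regular for $\tau^{(1)}$, and for such a frame
\begin{equation}\label{eq:onto}
\tau^{(1)}_{j-1}(e_j)=\tau_{j-1},\qquad \tau_{j-1}(e_j)=\tau_{j-1}(V).
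\end{equation}
See \cite[Chapter VIII]{BCGGG}. The second identity follows from the first by symmetry.

\begin{definition}\label{def:inv}
The Cartan data are \textbf{involutive} if:
\begin{enumerate}
\item[(a)] each $\tau_x$ is involutive, with characters independent of $x$;
\item[(b)] each $F\in P$ is the value of $\d h\circ\theta^{-1}$ at a point of some realization.
\end{enumerate}
\end{definition}

Given (a), condition (b) amounts to the formal identities coming from $\d^2=0$; this is Cartan's local existence theorem \cite{BryantNotes,FSm}.

We also recall prolongation from \cite{BryantNotes,FSm}. Put $X_1=P$ and $h_1=\d h\circ\theta^{-1}$. The values of $\d h_1\circ\theta^{-1}$ on all realizations form an analytic affine subbundle $P_1\subset\Hom(V,TX_1)$ with tableau $\tau^{(1)}$. The data $(X_1,C,P_1)$ are involutive and have the same realizations as $(X,C,P)$. Iterating gives the manifolds $X_k$ and the maps $h_k$.

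\subsection{Regular frames}

The \textbf{symbol module} of $\tau\subset\Hom(V,T)$ is the finitely generated graded $\Sym(V)$-module
\[ \M=T^*\oplus\tau^*\oplus(\tau^{(1)})^*\oplus\cdots, \]
with multiplication dual to contraction. We call a homogeneous prime ideal \emph{relevant} if it does not contain $V$.

\begin{definition}\label{def:isolated}
An \textbf{isolated real characteristic} of $\tau$ is a hyperplane $H\subset V$ which generates an associated prime of $\M$. Embedded primes are included.
\end{definition}

\begin{lemma}\label{lem:serre}
Let $\tau$ be involutive. A frame $e$ is regular if and only if, for each $j$, the vector $e_j$ lies in no relevant associated prime of $\M/(e_1,\dots,e_{j-1})\M$.
\end{lemma}

\begin{proof}
This is a standard complement to Serre's letter in \cite{GS}. Necessity follows by dualizing \eqref{eq:onto} for all the prolongations. For sufficiency, involutivity says that $\M$ has Castelnuovo--Mumford regularity at most $0$. Under the stated condition the quotients $\M/(e_1,\dots,e_j)\M$ inherit this bound \cite[Proposition 20.20]{Eisenbud}. Hence $\dim\tau_j$, the dimension of the quotient in degree $1$, is the value at $1$ of the $j$-th difference of the Hilbert polynomial of $\M$. A generic frame satisfies the condition, so this is the generic value.
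\end{proof}

The hypotheses (E) and (A) will be used only through the next proposition.

\begin{prop}\label{prop:frames}
Assume {\rm(E)} or {\rm(A)}. There is an open set $\F\subset X\times\Fr(V)$ such that:
\begin{enumerate}
\item[(i)] each fiber $\F_x$ is non-empty, connected, and consists of regular frames for $\tau_x$;
\item[(ii)] $\F$ is invariant under positive rescalings of $e_1$ and under $(e_1,e_2)\mapsto(-e_1,-e_2)$.
\end{enumerate}
Under {\rm(A)}, the set $\F$ can be chosen invariant under $\GL^+(2,\Rr)$ acting on $(e_1,e_2)$.
\end{prop}

\begin{proof}
A relevant prime meets $V$ in a subspace of codimension at least $2$, unless it is generated by a hyperplane $H$. If that prime lies in the support of $\M$, then $\M/H\M$ is non-zero in degree $1$, so $\tau$ has an element of rank one.

Assume (E). Suppose that $(e_1,\dots,e_{j-1})$ extends to a regular frame. By Lemma \ref{lem:serre}, an independent tuple $(e_1,\dots,e_j)$ also does, unless $e_j$ lies in a finite union of subspaces of codimension at least $2$. So the non-regular frames form a closed semialgebraic set of codimension at least $2$. We take for $\F$ the positively oriented regular frames. This set is open because the characters are constant.

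Assume (A). The vectors that do not begin a regular frame lie in a finite union of subspaces of codimension at least $2$. If $n=2$, all frames are therefore regular, and we take the positively oriented ones. If $\tau$ has constant type, regularity does not depend on $x$. A generic plane meets those subspaces only at $0$. Hence the frames whose entire $\GL(2,\Rr)$-orbit is regular form a non-empty open set, and we let $\F_x$ be a fixed connected component of it.
\end{proof}

\begin{remark}\label{rem:G}
For $G$-structures with connection one has $V=\Rr^m\oplus\mathfrak g$. Suppose that $\tau$ has constant type, with a model that is $G$-invariant and vanishes on $\mathfrak g$. The relevant associated primes are finite in number, so the identity component $G^0$ fixes each of them, and they all contain $\mathfrak g$. Thus (A) holds if $G^0$ preserves no hyperplane of $\Rr^m$.
\end{remark}

\subsection{Leaves}

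Fix an analytic section $F^0$ of $P$ and analytic sections $\phi_1,\dots,\phi_r$ which span $\tau$. The leaves are the orbits of the vector fields $F^0(\xi)$ and $\phi_a(\xi)$, $\xi\in V$. By Nagano's theorem \cite{Nagano}, they are immersed analytic submanifolds whose tangent spaces are spanned by the iterated brackets of these fields.

If $\gamma$ is a curve in a realization, then $x=h\circ\gamma$ satisfies
\begin{equation}\label{eq:control}
\dot x=\Big(F^0_x+\sum_a w_a(t)\,\phi_{a,x}\Big)(e_1(t)),
\end{equation}
where $e_1=\theta(\dot\gamma)$ and the $w_a$ are smooth. Hence a connected realization is mapped into one leaf. This proves that (ii) implies (i) in Theorem \ref{thm:main1}. It also shows that the data restrict to involutive data on each leaf. \emph{In Sections \ref{sec:glob} and \ref{sec:h} we therefore assume that $X=L$ is a single leaf.}

\section{Realizations along curves and surfaces}\label{sec:CK}

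We now reduce the construction of realizations to the construction of analytic solutions in dimensions one and two.

\subsection{The extension theorem}

In coordinates $t_1,\dots,t_n$ a realization is a map $u=(h,e)$ into $Y=X\times\Fr(V)$, where $e_i=\theta(\partial_i)$. Equations \eqref{eq:structure} become
\begin{equation}\label{eq:pde}
\partial_ie_j-\partial_je_i=C(h)(e_i,e_j),\qquad (\partial_ih)_i=(Fe_i)_i\ \text{ for some }F\in P_h.
\end{equation}
Let $\Sigma\subset\Rr^d$ be open, with $1\leq d\leq n$. We call $u:\Sigma\to Y$ an \textbf{integral map} if it satisfies \eqref{eq:pde} with all indices restricted to $1,\dots,d$. It is \textbf{regular} if the frame $e$ is everywhere regular for $\tau_h$.

\begin{prop}\label{prop:extension}
Every regular analytic integral map $u_0:\Sigma\to Y$ extends to an analytic realization on a neighborhood of $\Sigma\times\{0\}$ in $\Rr^n$.

Suppose moreover that smooth germs of realizations $u_j$ are given at the points $q_j$ of a closed discrete subset of $\Sigma$, and that $u_j|_\Sigma$ has the same $k_j$-jet as $u_0$ at $q_j$. Then the extension can be chosen to have the same $k_j$-jet as $u_j$ at $q_j$, for all $j$.
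\end{prop}

\begin{proof}
The system \eqref{eq:pde} is affine in the first derivatives, and its symbol is $\sigma=(\tau\circ\theta)\oplus(S^2(\Rr^n)^*\otimes V)$. This symbol is involutive, and the coordinate frame is regular for it whenever $e$ is regular for $\tau$. Every $1$-jet satisfying \eqref{eq:pde} is the jet of a solution, by Definition \ref{def:inv}(b) and a choice of coordinates. So the system is involutive.

The exponential map of an analytic metric identifies a neighborhood of the graph of $u_0$ with a neighborhood of the zero section of $E=u_0^*TY$. By \eqref{eq:onto}, the subbundles $W_j=\sigma_{j-1}(\partial_j)$ of $E$ decrease with $j$. Choose an analytic splitting $E=E_0\oplus\dots\oplus E_n$ with $W_j=E_j\oplus\dots\oplus E_n$, and write $u=(u^0,\dots,u^n)$ accordingly.

Let $a\in\sigma$. If the $W_k$-component of $a(\partial_k)$ vanishes for all $k\leq j$, then $a\in\sigma_j$, by induction on $j$. Counting dimensions, we see that near the zero section, in local trivializations, the system has the Cartan normal form
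\begin{equation}\label{eq:normal}
\partial_ju^i=f^i_j\big(t,u,(\partial_ku^l)_{k\leq j,\ k\leq l}\big),\qquad 0\leq i<j\leq n.
\end{equation}
The equations with $j\leq d$ are exactly those that define integral maps.

The Cartan--K\"ahler theorem (\cite[Chapter III]{BCGGG}, \cite[Section 9.4]{Seiler}) states that an involutive analytic system \eqref{eq:normal} has a unique germ of analytic solution at a given point once we prescribe, for $i=0,\dots,n$, analytic data $\varphi^i$ for $u^i$ on the $(t_1,\dots,t_i)$-plane through that point. Differentiating \eqref{eq:normal} shows that the $k$-jet of any smooth solution is determined by the $k$-jets of its data. The same holds for the subsystem with $j\leq d$.

For $i\leq d$ take $\varphi^i=0$. For $i>d$ take an analytic section $\varphi^i$ of $E_i$ over $\Sigma\times\Rr^{i-d}$ which vanishes on $\Sigma$ and has, at each $q_j$, the same $k_j$-jet as the restriction of $u^i_j$. Such a section exists because $u_j|_\Sigma$ has zero $k_j$-jet at $q_j$: write $\varphi^i=\sum_{d<l\leq i}t_l\psi_l$ and prescribe the jets of the $\psi_l$.

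We obtain a germ of solution at each point of $\Sigma$. It vanishes on $\Sigma$, by uniqueness for the subsystem. Hence it has the prescribed data at the nearby points of $\Sigma$ as well. By uniqueness the germs glue, and the resulting solution has the required jets.
\end{proof}

\subsection{Analytic approximation with parameters}

We will have to correct infinitely many periods at once, while staying in the analytic category.

\begin{lemma}\label{lem:approx}
Let $v_0,b_1,b_2,\dots$ be smooth sections of an analytic vector bundle over $\Sigma$, where the supports of the $b_j$ are compact and form a locally finite family. Let $\eps$ be a positive continuous function. There are analytic sections $v_\lambda$, $\lambda\in[-1,1]^{\mathbb N}$, such that
\[ \Big|v_\lambda-v_0-\sum_j\lambda_jb_j\Big|<\eps, \]
and $\lambda\mapsto v_\lambda$ is continuous from the product topology to $C^\infty_{\mathrm{loc}}$.
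\end{lemma}

\begin{proof}
It suffices to treat functions, with $v_0=0$. Choose an analytic function $\eta$ with $0<\eta<\eps$, and embed $\Sigma$ properly in some $\Rr^N$. Extend the functions $b_j/\eta$ to smooth functions $g_j$ on $\Rr^N$ whose supports are compact and locally finite.

The convolution $\tilde g_j$ of $g_j$ with a Gaussian is entire. As the variance tends to zero, $\tilde g_j\to g_j$ uniformly on $\Rr^N$, and $\tilde g_j\to0$ uniformly on
\[ \{x+iy:\ |y|\leq1,\ \operatorname{dist}(x,\operatorname{supp}g_j)\geq2\}. \]
Make both errors smaller than $2^{-j}$. Then $\sum|\tilde g_j|$ converges locally uniformly on $\{|y|<1\}$, and we take $v_\lambda=\eta\sum\lambda_j\tilde g_j$.
\end{proof}

\section{The Globalization Problem}\label{sec:glob}

In this section we view \eqref{eq:control} as a control system on $L$, and we fix a set $\F$ as in Proposition \ref{prop:frames}.

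\subsection{Framed paths}

\begin{definition}
A \textbf{framed path} consists of a smooth \textbf{control} $c(t)=(e(t),w(t))\in V^n\times\Rr^r$ and a solution $x(t)$ of \eqref{eq:control} with $(x(t),e(t))\in\F$. A framed path on a compact interval is \textbf{nonsingular} if, for fixed initial point, the differential of the final point with respect to the control is onto.
\end{definition}

The differential is an integral operator. So for a nonsingular path it is already onto on the variations supported in the interior of the interval.

\begin{lemma}\label{lem:control}
Let two germs of framed paths be given, at $t=0$ and at $t=1$. Every homotopy class of paths between their base points contains a nonsingular framed path on $[0,1]$ with these germs at its ends.
\end{lemma}

\begin{proof}
By passing to the universal cover of $L$, we may disregard the homotopy class. Represent the germs by short framed paths whose controls are constant near their inner ends, and call these ends $x$ and $y$.

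A constant control $c=(e,w)$ defines a vector field $Z_c$ on the open set of points $z$ with $e\in\F_z$. By Proposition \ref{prop:frames}(ii), $-Z_c$ is of the same form. The field $Z_c$ is linear in $e_1$ and affine in $w$, and $\F$ is open. Hence, near each point, the linear span of the $Z_c$ contains all the fields $F^0(\xi)$ and $\phi_a(\xi)$. So the $Z_c$ form a symmetric bracket generating family.

By Chow's theorem, in its form asserting normal accessibility \cite[Chapters 2 and 3]{Jurdjevic}, there are constant controls $c_1,\dots,c_l$ such that the composition of flows
\[ \Phi(t_1,\dots,t_l)=\exp(t_lZ_{c_l})\circ\dots\circ\exp(t_1Z_{c_1})(x) \]
takes the value $y$, and is a submersion, at some $t^*$ with positive entries.

At each switching point $z$, including $x$ and $y$, join the two adjacent controls by a smooth path in the connected set $\F_z\times\Rr^r$, constant near its ends. Insert these transitions, running through each in time $\eps$. For small $\eps$ and $t$ near $t^*$ this gives smooth framed paths, and their endpoint maps $\Phi_\eps$ converge to $\Phi$ in $C^1$. Hence $\Phi_\eps(t)=y$ for some $t$ at which $\Phi_\eps$ is a submersion.

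Changing $t_i$ has the same effect as multiplying $e_1$ by a positive function on the $i$-th constant piece. So the path is nonsingular. Finally, we reparametrize it on $[0,1]$ without changing it near the ends, which only rescales $e_1$.
\end{proof}

\subsection{Interpolation of jets}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
It remains to show that (i) implies (ii). Put $x_j=h_j(p_j)$ and choose $e^j\in\F_{x_j}$. Take coordinates on $M_j$ in which $p_j=(j,0,\dots,0)$ and $\theta_j(\partial_i)=e^j_i$ along the $t_1$-axis. Restriction to this axis gives a germ of a framed path at $t=j$. By Lemma \ref{lem:control}, these germs belong to one framed path $(x,c)$ on $\Rr$ which is nonsingular on each interval $[j,j+1]$.

For a control $c'$ close to $c$ on $[j,j+1]$, solve \eqref{eq:control} starting from $x_j$ at time $j$. Let $m_j(c')\in\Rr^{\dim L}$ be the value at time $j+1$, in a chart centered at $x_{j+1}$. By nonsingularity there is a tuple $b_j$ of variations supported in $(j,j+1)$ with
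\[ m_j(c+\lambda_j\cdot b_j)=\lambda_j+O(|\lambda_j|^2),\qquad\lambda_j\in\Rr^{\dim L}. \]
So we can choose $\delta_j\in(0,1)$, and then $\eps_j>0$, with the following property. If $|\lambda_j|\leq\delta_j$ and $|c'-c-\lambda_j\cdot b_j|<\eps_j$ on $[j,j+1]$, then $c'$ defines a framed path on this interval and
\begin{equation}\label{eq:period}
|m_j(c')-\lambda_j|\leq\delta_j.
\end{equation}

Let $a$ be an analytic map with the same $k_j$-jet as $c$ at each integer $j$. Let $s$ be an analytic function whose only zeros are the integers, with a zero of order $k_j+1$ at $j$. Apply Lemma \ref{lem:approx} to the smooth maps $(c-a)/s$ and $b_j/s$, multiply by $s$, and add $a$. We obtain analytic controls $c_\lambda$, depending continuously on
\[ \lambda\in\Lambda=\prod_j\{|\lambda_j|\leq\delta_j\}, \]
which have the same $k_j$-jet as $c$ at $j$ and satisfy $|c_\lambda-c-\lambda_j\cdot b_j|<\eps_j$ on $[j,j+1]$.

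By \eqref{eq:period}, the continuous map $\lambda\mapsto(\lambda_j-m_j(c_\lambda))_j$ sends the compact convex set $\Lambda$ to itself. The Schauder--Tychonoff theorem gives a fixed point, and there all the $m_j(c_\lambda)$ vanish. The pieces therefore join into a solution $\tilde x$ of \eqref{eq:control} on $\Rr$, with analytic control $c_\lambda=(\tilde e,\tilde w)$.

Thus $(\tilde x,\tilde e)$ is a regular analytic integral map, with the same $k_j$-jet at $j$ as the restriction of the $j$-th realization. Proposition \ref{prop:extension} extends it, with the required jets, to a neighborhood of the $t_1$-axis. We shrink this neighborhood to a tube diffeomorphic to $\Rr^n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:universal}]
Choose a countable dense subset of each $X_k|_L$. Each of its points is the value of $h_k$ at a point of some realization, and this value depends only on the $k$-jet. Apply Theorem \ref{thm:main1} to all these germs at once.
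\end{proof}

\section{The $h$-principle}\label{sec:h}

The argument above does not extend to graphs, because analytic data along one edge constrain the data along the adjacent edges to infinite order. We will instead solve the equations on a surface containing the graph. In this section we assume (A), so that $\F$ is $\GL^+(2,\Rr)$-invariant.

\subsection{The equations on a surface}

Let $\Gamma\subset\Rr^2$ be the ladder
\[ \Gamma=(\Rr\times\{0,1\})\cup(\Zz\times[0,1]), \]
with vertex set $\Zz\times\{0,1\}$. Choose a map $\Gamma\to L$ which is onto on fundamental groups and whose values at the vertices include the given countable set.

Near each vertex take a piece of surface in a realization through the corresponding point, with frames in $\F$. Along a horizontal edge use the frame $(e_1,e_2,e_3,\dots)$, and along a vertical edge use $(e_2,-e_1,e_3,\dots)$. We get germs of framed paths at both ends of every edge. Join them by Lemma \ref{lem:control}, in the chosen homotopy class.

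Extend the result smoothly to an open neighborhood $\Sigma$ which retracts onto $\Gamma$. This gives smooth \emph{reference maps} $F:\Sigma\to P$, covering $h:\Sigma\to L$, and $e:\Sigma\to\Fr(V)$, with $(h,e)\in\F$. With $\theta=e_1\d z_1+e_2\d z_2$, they satisfy $\d h=F\circ\theta$ along each edge.

We look for a nearby analytic integral map of the \emph{prolonged} problem, that is, a solution of
\begin{equation}\label{eq:surface}
\d\theta=C(h)(\theta\,\cdot\,,\theta\,\cdot\,),\qquad\d F\in P_1\circ\theta.
\end{equation}
Choose an analytic map $\bar h$ close to $h$. Using the exponential map of an analytic metric, the section $F^0$ and an analytic connection on $\tau$, we describe the base point by a section $y$ of $\bar h^*TL$. The fiber coordinate of $F$, together with $\theta$, is described by a section $v$ of
\[ \mathcal V=\bar h^*\tau\oplus\Hom(\Rr^2,V). \]
Since $\Sigma$ retracts onto a graph, our bundles carry flat analytic connections, which we use to differentiate. Denote the reference maps by $(y_0,v_0)$.

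\begin{lemma}\label{lem:system}
Near the graph of $(y_0,v_0)$, the system \eqref{eq:surface} has the form
\begin{equation}\label{eq:system}
\d y=\alpha(z,y,v),\qquad A(z,y,v)\,\d v=B(z,y,v),
\end{equation}
with analytic coefficients, where $A$ is a linear map from $\Hom(\Rr^2,\mathcal V)$ to an analytic vector bundle $\mathcal Q$ over $\Sigma$. Moreover:
\begin{enumerate}
\item[(i)] for every real covector $\zeta\neq0$, the map $A(\zeta\otimes\cdot):\mathcal V\to\mathcal Q$ is onto;
\item[(ii)] if smooth sections $(y,v)$ satisfy the second equation, then the $1$-form $\beta=\d y-\alpha(z,y,v)$ satisfies
\[ \d\beta(\xi,\eta)=\partial_y\alpha(\xi)\,\beta(\eta)-\partial_y\alpha(\eta)\,\beta(\xi). \]
\end{enumerate}
\end{lemma}

\begin{proof}
Projecting $\d F\in P_1\circ\theta$ to $L$ gives $\d h=F\circ\theta$, which is the first equation. After substituting it, the remaining conditions say that $\d v$ lies in an affine subspace with direction
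\[ \sigma'=(\tau^{(1)}\circ\theta)\oplus(S^2(\Rr^2)^*\otimes V). \]
This has constant rank because the frames are regular. Let $\mathcal Q$ be an analytic subbundle complementary to $\sigma'$ along the reference maps, and let $A$ be the projection onto $\mathcal Q$ along $\sigma'$.

Let $\xi$ span $\ker\zeta$. Statement (i) is equivalent to $\sigma'(\xi)=\mathcal V$. By the $\GL^+(2,\Rr)$-invariance of $\F$, the vector $\theta(\xi)$ begins a regular frame. So $\tau^{(1)}(\theta(\xi))=\tau$ by \eqref{eq:onto}, and (i) follows.

For (ii), note that any $1$-jet satisfying \eqref{eq:surface} is the jet of a solution: choose a realization with the required element of $P_1$, and pull it back by a map from $\Sigma$ with a suitable $2$-jet. On a solution, $\d(\alpha(z,y,v))=\d\d y=0$. Hence the chain rule expression for $\d(\alpha(z,y,v))$ vanishes whenever $A\,\d v=B$ and $\d y$ is replaced by $\alpha$. Substituting $\d y=\alpha+\beta$ gives (ii).
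\end{proof}

\subsection{Solving near a graph}

\begin{prop}\label{prop:graph}
The system \eqref{eq:system} has an analytic solution on a neighborhood of $\Gamma$ which is as close as we wish to $(y_0,v_0)$ in the fine $C^0$ topology and satisfies $y=y_0$ at the vertices.
\end{prop}

\begin{proof}
\emph{Step 1: a parametrix.} Put $A_0=A(z,y_0,v_0)$ and $D=A_0\circ\d$, and let $D^*$ be its formal adjoint. By Lemma \ref{lem:system}(i), $DD^*$ is elliptic. So there is a properly supported pseudodifferential operator $G$ of order $-2$ such that $DD^*G-1$ is smoothing. It maps $L^4_{\mathrm{loc}}$ continuously to $W^{2,4}_{\mathrm{loc}}\subset C^{1,1/2}_{\mathrm{loc}}$; see \cite{Taylor}.

For a vertex $p$, let $Q_p$ be the closed unit square centered at $p$. For small $\rho$, let $\Sigma_p(\rho)\subset\Sigma$ be the set of points of $Q_p$ at distance at most $\rho$ from $\Gamma\cap Q_p$. It is star-shaped about $p$, and its area tends to $0$ with $\rho$. Fix one such set $\Sigma_p$ for each $p$.

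Let $\mathcal B$ be the set of sections $f$ of $\mathcal Q$ which vanish outside $\bigcup\Sigma_p$ and satisfy $\|f\|_{L^4(\Sigma_p)}\leq1$ for all $p$. With the product of the weak topologies, $\mathcal B$ is compact, convex and metrizable. There are constants $C_p$ such that
\begin{equation}\label{eq:G}
\|\nabla^2Gf\|_{L^4(\Sigma_p)}+\|Gf\|_{C^1(\Sigma_p)}\leq C_p,\qquad f\in\mathcal B.
\end{equation}
The same constants work if the $\Sigma_p$ are made thinner.

\emph{Step 2: the periods.} For a continuous section $v$ close to $v_0$, define $y[v]$ on each $\Sigma_p$ by integrating $\d y=\alpha(z,y,v)$ along the rays from $p$, with initial value $y_0(p)$. It depends continuously on $v$ in the uniform norm, and $y[v_0]=y_0$ on $\Gamma$. Hence, by making the $\Sigma_p$ thinner and requiring $|v-v_0|<\eps$ for a small positive continuous function $\eps$, we ensure that $(y[v],v)$ is defined and as close to $(y_0,v_0)$ as we wish on each $\Sigma_p$.

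Choose an analytic first order operator $\tilde D$ whose principal coefficients are close to those of $D^*$. Let $S$ be the difference between the principal coefficients of $A(z,y[v],v)\circ\d\circ\tilde D$ and of $DD^*$. We make the above choices so that the former operator is elliptic and
\begin{equation}\label{eq:S}
|S|\leq\frac1{2C_p}\quad\text{on }\Sigma_p,\quad\text{whenever }|v-v_0|<\eps.
\end{equation}

At the midpoint of an edge $\ell$, the section $y[v]$ has two values, one from each end. Their difference $m_\ell(v)$ depends only on $v|_\ell$, and $m_\ell(v_0)=0$. Up to transport by the linearized equation, the differential of $m_\ell$ at $v_0$ is the differential of the final point of the edge with respect to $v$. This is onto, because the framed path on $\ell$ is nonsingular and every variation of its control induces a variation of $v$. Choose a tuple $b_\ell$ of smooth sections, with compact supports near $\ell$ that meet $\Gamma$ only in the interior of $\ell$, such that
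\[ m_\ell(v_0+\lambda_\ell\cdot b_\ell)=\lambda_\ell+O(|\lambda_\ell|^2). \]
As in \eqref{eq:period}, there are numbers $\delta_\ell\in(0,1)$ and a positive continuous function $\eps'$ with the following property. If $\lambda\in\Lambda=\prod\{|\lambda_\ell|\leq\delta_\ell\}$ and $|v-v_0-\sum\lambda_\ell\cdot b_\ell|<\eps'$ on $\bigcup\Sigma_p$, then
\begin{equation}\label{eq:period2}
|v-v_0|<\eps\qquad\text{and}\qquad|m_\ell(v)-\lambda_\ell|\leq\delta_\ell\quad\text{for all }\ell.
\end{equation}

\emph{Step 3: a fixed point.} Let $v_\lambda$ be the analytic sections given by Lemma \ref{lem:approx}, with error less than $\eps'/2$. By \eqref{eq:G}, if a smooth function $\omega>0$ is small enough in the fine $C^1$ topology, then $|\tilde D(\omega Gf)|<\eps'/2$ on $\bigcup\Sigma_p$ for all $f\in\mathcal B$. For $(f,\lambda)\in\mathcal B\times\Lambda$ set
\[ v=v_\lambda+\tilde D(\omega Gf),\qquad y=y[v],\qquad R=\omega^{-1}\big(A(z,y,v)\,\d v-B(z,y,v)\big). \]
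Then \eqref{eq:S} and \eqref{eq:period2} hold. Expanding $\d v$, and using that $DD^*G-1$ is smoothing, we find
\[ R=f+S\,\nabla^2Gf+T. \]
The remainder $T$ involves no second derivatives of $Gf$. So $|T|\leq C'_p$ on $\Sigma_p$, with $C'_p$ independent of $(f,\lambda)$.

We now make the last choice. Let $U_p\subset\Sigma_p$ be the interior of a set $\Sigma_p(\rho)$ so thin that $C'_p\operatorname{area}(U_p)^{1/4}\leq\frac12$, and put $U=\bigcup U_p$. By \eqref{eq:G} and \eqref{eq:S}, we have $\|f-R\|_{L^4(U_p)}\leq1$. Hence
\[ \Psi(f,\lambda)=\big(\mathbf 1_U\,(f-R),\ (\lambda_\ell-m_\ell(v))_\ell\big) \]
maps $\mathcal B\times\Lambda$ to itself.

Along a convergent sequence in $\mathcal B\times\Lambda$, the sections $Gf$ converge weakly in $W^{2,4}_{\mathrm{loc}}$ and strongly in $C^1_{\mathrm{loc}}$. So $v$, $y$, $S$ and $T$ converge uniformly on each $\Sigma_p$, and $R$ converges weakly. Thus $\Psi$ is continuous, and by the Schauder--Tychonoff theorem it has a fixed point. There $R=0$ on $U$ and all the $m_\ell(v)$ vanish.

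\emph{Step 4: regularity.} Put $\varphi=\omega Gf\in W^{2,4}_{\mathrm{loc}}$. On $U_p$ the section $v$ is H\"older continuous, and therefore so is $y$. The equation $R=0$ is then a second order elliptic system for $\varphi$ with H\"older coefficients and right-hand side. We alternate Schauder regularity \cite[Chapter 6]{Morrey} with the dependence of solutions of ordinary differential equations on parameters, and conclude that $\varphi$, $v$ and $y$ are smooth on $U_p$.

In polar coordinates $(r,\vartheta)$ about $p$, the form $\beta=\d y-\alpha$ satisfies $\beta(\partial_r)=0$ by construction. Lemma \ref{lem:system}(ii) gives
\[ \partial_r\big(\beta(\partial_\vartheta)\big)=\partial_y\alpha(\partial_r)\,\beta(\partial_\vartheta), \]
and $\beta(\partial_\vartheta)$ vanishes at $r=0$. Since $U_p$ is star-shaped, $\beta=0$ on $U_p$.

The closures of two adjacent sets $U_p$ share a segment through the midpoint of an edge $\ell$. As $\alpha$ is continuous up to this segment, the two boundary values of $y$ solve the same ordinary differential equation along it. They agree at the midpoint because $m_\ell(v)=0$, so they agree on the segment. Hence $y$ is $C^1$ and satisfies $\d y=\alpha$ on a whole neighborhood of $\Gamma$, where $R=0$ almost everywhere. Schauder regularity shows again that $(y,\varphi)$ is smooth there.

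Finally, $(y,\varphi)$ solves
\[ \Delta y=\operatorname{div}\alpha(z,y,v),\qquad A(z,y,v)\,\d v=B(z,y,v),\qquad\text{where }v=v_\lambda+\tilde D\varphi. \]
This is a determined analytic system of second order. Its principal symbol is block triangular with invertible diagonal blocks, so it is elliptic. Smooth solutions of such systems are analytic \cite[Section 6.7]{Morrey}. Therefore $y$ and $v$ are analytic.
\end{proof}

\subsection{Realizations with prescribed topology}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Take the solution given by Proposition \ref{prop:graph}, and replace the remaining vectors $e_3,\dots,e_n$ of the reference frame by analytic approximations. Since $\F$ is open, and its frames are also regular for $\tau^{(1)}$, we obtain a regular analytic integral map of the prolonged problem. Proposition \ref{prop:extension} extends it to a realization on a connected neighborhood $N$ of $\Gamma\times\{0\}$ in $\Rr^n$. The map $h|_\Gamma$ has the chosen values at the vertices and is close to the reference map, hence homotopic to it. This proves (i).

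Now let $(\theta_0,h_0)$ be a pair on $M$ as in (ii). Since $M$ is homotopy equivalent to a graph and $h_*$ is onto, there is a map $f:M\to N$ with $h\circ f$ homotopic to $h_0$. Then $\theta^{-1}\circ\theta_0:TM\to TN$ is a fiberwise isomorphism covering $f$. On an open manifold, every such bundle map is homotopic, through fiberwise isomorphisms, to the differential of a local diffeomorphism $g$ \cite{Phillips}. The pair $(g^*\theta,h\circ g)$ is a realization homotopic to $(\theta_0,h_0)$.
\end{proof}

The restriction on the homotopy type of $M$ is needed even in finite type.

\begin{example}\label{ex:sphere}
Let $V=\Rr^3$, $X=S^2$, $C(\xi,\eta)=\xi\times\eta$, and let $P_x$ consist of the single map $\xi\mapsto\xi\times x$. There is one leaf, and (A) holds. On any realization, the pullback by $h$ of the area form equals $-\d\langle h,\theta\rangle$, so it is exact. Hence, on the open parallelizable manifold $S^2\times\Rr$, no realization has $h$ homotopic to the projection onto $S^2$.
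\end{example}

\section{An Example: Einstein Metrics}\label{sec:example}

Fix a dimension $m\geq4$, a signature $(p,q)$ and a constant $\mu$, and consider the metrics with $\Ric=\mu g$. The tautological form and the Levi-Civita connection give a coframe on the orthonormal frame bundle, with values in $V=\Rr^m\oplus\mathfrak{so}(p,q)$. Its structure functions are affine functions of the curvature tensor $R$.

Let $J_k$ be the set of values of $(R,\nabla R,\dots,\nabla^kR)$ on all such metrics. The Einstein equations are formally integrable \cite{Gasqui}. As a result, $J_0$ is an affine space over the space $K_0$ of Weyl tensors, and $J_k\to J_{k-1}$ is an affine bundle modelled on the space $K_k$ of trace-free tensors with Young diagram $(k+2,2)$. Each $K_k$ is a non-zero irreducible $\mathrm O(p,q)$-module.

Take $X=J_k$ and $P=J_{k+1}$. The tableau is $K_{k+1}$, viewed as a space of maps $V\to K_k$ which vanish on $\mathfrak{so}(p,q)$. It has constant type. Since $K_{k+2}$ is contained in the prolongation of $K_{k+1}$, it is involutive for large $k$ \cite{GS}. So these data are involutive, and they satisfy (A) by Remark \ref{rem:G}.

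By irreducibility, $K_{j+1}(V)=K_j$ for every $j$. Therefore a leaf is a union of fibers of $J_k\to J_{k-1}$, its image is a union of fibers of $J_{k-1}\to J_{k-2}$, and so on down to $J_0$. It follows that there is only one leaf.

\begin{prop}
Let $g_j$, $j\in\Zz$, be germs of metrics of signature $(p,q)$ with $\Ric=\mu g_j$, and let $k_j\geq0$. There is an analytic metric $g$ on $\Rr^m$ with $\Ric=\mu g$ such that, for each $j$, its tensors $R,\dots,\nabla^{k_j}R$ at some point coincide with those of $g_j$ in suitable orthonormal frames. In particular, there is one such metric whose curvature jets are dense in $J_l$ for every $l$.
\end{prop}

\begin{proof}
Apply Theorem \ref{thm:main1} to the frame bundles of the $g_j$. In the realization constructed in its proof, the marked points lie on the $t_1$-axis, and the velocity $e_1$ of this axis begins a regular frame. By \eqref{eq:onto} we have $\tau(e_1)\neq0$, so $e_1\notin\mathfrak{so}(p,q)$.

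The axis is thus nowhere tangent to the foliation defined by the $\Rr^m$-component of $\theta$. So it lies in an analytic transversal to this foliation which is diffeomorphic to $\Rr^m$. The $\Rr^m$-component of $\theta$ restricts to an orthonormal coframe of a metric $g$ on the transversal. By the structure equations, the curvature of $g$ and its covariant derivatives are the invariants of the realization, and the result follows.
\end{proof}

\end{document}
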